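\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
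\newcommand{\Byp}{\mathrm{Bypass}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Rex}{\mathrm{Cat}^{\mathrm{rex}}}
\newcommand{\Pfin}{\mathcal{P}^{\mathrm{fin}}}
\newcommand{\sym}[1]{\langle #1\rangle}

\begin{document}
\title{THH and Morita invariants of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Morita invariant of enriched $\infty$-categories which is given by a universal formula is a colimit of tensor powers of topological Hochschild homology (THH). More precisely, such invariants are equivalent to local systems on the moduli space of closed oriented 1-manifolds.

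The formula may have coefficients in spaces, in spectra, or in any additive base. We assume no trace identity, no additivity of the invariant, and no finiteness.
\end{abstract}

\section{Introduction}
\noindent Readers who care only about spectral or linear categories can skip the second half of Section \ref{STrace}.

\subsection{Background}
\noindent Berman \cite{Be} encodes a $\cV$-enriched category with object set $S$ as a symmetric monoidal functor $\cC:\Byp_S\to\cV$ out of a category of graphs. A presheaf $\cO$ on $\Byp_S$ is then a formula which can be evaluated on $\cC$, whatever $\cV$ is. The cyclic bar construction is one such formula, called $\cO_{\mathrm{thh}}$.

His main results (\cite{Be} 6.1, 8.6) obtain $\cO_{\mathrm{thh}}$ from the circle by a push-pull construction, and identify it on nonempty graphs as the degree 1 circle bundle over the presheaf of Eulerian tours. These bundles have moduli space $\mathbb{Z}\times BS^1$. This distinguishes THH among presheaves which are already assumed to be made of tours and circles.

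The question behind that work (\cite{Be} 1.1) is how far the trace identity determines THH. Since the trace identity implies Morita invariance, we may ask for more.

\begin{question}\label{Q}
Which formulas are Morita invariant?
\end{question}

\noindent We will answer this question completely.

The closest results we know concern a fixed enrichment. Harpaz--Nikolaus--Saunier \cite{HNS} give a universal property of THH of stable $\infty$-categories with bimodule coefficients, among functors which are exact in the bimodule and are trace-like (equivalently, additive). Ramzi \cite{RaT} classifies cocontinuous trace theories by objects with a circle action. He also computes the maps between tensor powers of THH on stable $\infty$-categories \cite{Ra}; the endomorphisms were found independently by Efimov, and formal operations on Hochschild complexes were studied earlier by Wahl \cite{Wa}. Hess--Rasekh \cite{HR} show that Berman's construction corepresents shadows on a bicategory.

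Those characterizations start from a trace property or from additivity. We assume neither, and we allow nonlinear invariants. In exchange, our invariants must commute with change of enrichment.

\subsection{First results}
\noindent By a \emph{formal invariant} we mean a family of presheaves on the categories $\Byp_S$ which is functorial in $S$. It has a value $\cO[\cC]\in\cV$ on each $\cV$-category $\cC$. It is a \emph{Morita invariant} if it inverts Morita equivalences for every $\cV$. Precise definitions are in Section \ref{SFormal}.

For presheaves of spaces, the setting of \cite{Be}, one consequence of our theorem can be stated at once.

\begin{corollary*}[\ref{CorTop}]
The only Morita invariants which take the one-point category to a point are the tensor powers $\THH^{\otimes n}$, $n\geq0$. Those which also take the discrete category on two objects to two points are equivalent to THH, and their moduli space is $BS^1$.
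\end{corollary*}

\noindent Thus the tours, the circle action and the degree in Berman's theorem are all forced by Morita invariance and by the values on graphs with no edges.

\subsection{The classification}
\noindent Let $G_n=S^1\wr\Sigma_n$, and let $\BB=\coprod_{n\geq0}BG_n$, the moduli space of closed oriented 1-manifolds. A functor $X:\BB\to\cK$ is a sequence of objects $X_n$ with $G_n$-actions. Write $\Mor(\cK)$ for the $\infty$-category of Morita invariants with coefficients in a presentably symmetric monoidal $\infty$-category $\cK$.

\begin{theorem*}[\ref{Main}]
Suppose that $\cK$ is the $\infty$-category of spaces, or that $\cK$ is additive. There is an equivalence $L:\Fun(\BB,\cK)\to\Mor(\cK)$, with
$$LX[\cC]\simeq\coprod_{n\geq0}\big(X_n\otimes\THH(\cC)^{\otimes n}\big)_{hG_n}.$$
\end{theorem*}

\noindent The additive case includes spectra, the derived category of a commutative ring, and its ordinary category of modules. As consequences:
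\begin{itemize}
\item every Morita invariant can be calculated on every graph (Proposition \ref{PropValue});
\item the Morita invariants which take disjoint unions to coproducts are exactly the functors $(X\otimes\THH)_{hS^1}$ (Corollary \ref{CorAdd});
\item Berman's circle bundles are the case in which $X$ is a circle placed in degree $n=1$.
\end{itemize}
The theorem fails if we ask only for invariance under equivalences of enriched categories, or if we allow arbitrary $\cK$ (Remark \ref{RmkSharp}).

The proof is modeled on the theorem that invariants of matrices are generated by traces \cite{Pr}, with matrices replaced by a generic dualizable object as in \cite{De}. Tensoring the objects of $\cC$ with such an object decomposes any Morita invariant according to the ways of touring a graph. Three further kinds of Morita equivalence then identify the pieces. Direct sums pull a tour apart into disjoint cycles. A change of basis, or a lax colimit in the case of spaces, gives the trace identity. Finally, splitting idempotents controls the circles which traverse no edge.

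\subsection{Organization}
\noindent Section \ref{SFormal} has the definitions. In Section \ref{SL} we construct $L$ and prove that it is fully faithful. Section \ref{SSym} develops a calculus for an arbitrary Morita invariant, and Sections \ref{STour}--\ref{SIdle} carry out the steps just described. Section \ref{SMain} contains the theorem and its corollaries.

\subsection{Not included in this paper}
\noindent We do not classify invariants which exist for only one enrichment, such as algebraic K-theory, or invariants of a category together with a bimodule. We also do not address Berman's questions on coherent trace functors and on higher-dimensional factorization homology (\cite{Be} 1.4, 1.5).

\subsection{Notation}
\noindent We write $\Top$ for the $\infty$-category of spaces. A \emph{$\cK$-algebra} is a presentably symmetric monoidal $\infty$-category $\cV$ with a colimit-preserving symmetric monoidal functor from $\cK$. We use the same letter for a space, or an object of $\cK$, and for its image in $\cV$. Modules over $\cV$ are presentable, and functors between them are $\cV$-linear and preserve colimits.

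We write $\cP_\cV(-)$ for $\cV$-valued presheaves with Day convolution, and identify objects with the presheaves they represent. As in \cite{Be}, $f^*$ is restriction and $f_*$ is \emph{left} Kan extension. Equations between morphisms are equations in the homotopy category. Functor categories with large source are formed in a larger universe.

\section{Formal invariants}\label{SFormal}
\noindent In this section, we assemble the categories $\Byp_S$ into a single category, and recall the Morita theory we need. A \emph{graph} has an arbitrary set of vertices and a finite set of directed edges. Loops and parallel edges are allowed.

\begin{definition}
A morphism $\Gamma\to\Gamma'$ in the category $\Gr$ sends vertices to vertices, and edges to paths (possibly of length zero) with the corresponding endpoints. Each edge of $\Gamma'$ is required to occur exactly once among all these paths.
\end{definition}

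\noindent Compare the category of quivers in \cite{AMR}. The graphs on $S$, with the morphisms fixing $S$, form $\Byp_S^{\mathrm{op}}$. This is symmetric monoidal under disjoint union of edge sets. We write $(x_0,\ldots,x_p)$ for the graph on $S$ consisting of one path through the listed vertices.

A \emph{$\cV$-category} is a symmetric monoidal functor $\cC:\Byp_S\to\cV$. A functor $\cC\to\cD$ is a function $f:S\to T$ with a monoidal transformation $\cC\to\cD\circ f$. These are the categorical algebras of \cite{GH} with a set of objects (\cite{Be} 2.7).

\begin{definition}
A \emph{formal invariant} over $\cK$ is a functor $\cO:\Gr\to\cK$. Let $\cO^S$ be its restriction to a presheaf on $\Byp_S$. For a $\cK$-algebra $\cV$ and a $\cV$-category $\cC$ with object set $S$, set
$$\cO[\cC]=\cC_*\cO^S=\int^{\Gamma\in\Byp_S}\cO(\Gamma)\otimes\cC(\Gamma).$$
\end{definition}

\noindent A function $f:S\to T$ induces $f_*\cO^S\to\cO^T$, so $\cO[\cC]$ is functorial in $\cC$. It commutes with base change along maps of $\cK$-algebras.

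The Yoneda embedding is a category $\cU_S$ enriched in $\cP_\cV(\Byp_S)$, and $\cO[\cU_S]=\cO^S$. Every $\cC$ is the base change of $\cU_S$ along $\cC_*$. So any construction which commutes with change of enrichment is determined by a family of presheaves, which is the reason for the definition.

\begin{example}\label{ExFree}
Let $\Fr(\Gamma)$ be the free category on a graph with edge set $E$, regarded as enriched in $\cK$. For $m:E\to\mathbb{N}$, let $\Gamma^m$ have $m(e)$ copies of each edge $e$, and put $\Sigma_m=\prod_e\Sigma_{m(e)}$. As a functor on $\Byp_S$, $\Fr(\Gamma)$ is $\coprod_m\Map(\Gamma^m,-)/\Sigma_m$, and these actions are free. Hence
$$\cO[\Fr(\Gamma)]\simeq\coprod_m\cO(\Gamma^m)_{h\Sigma_m}.$$
\end{example}

\noindent An object $x$ of a $\cV$-module $\cM$ is \emph{atomic} if $\Hom(x,-):\cM\to\cV$ preserves colimits and tensors. The atomic objects of $\cV$ are the dualizable ones. Atomic objects are preserved by base change and by tensoring with dualizable objects, and by finite sums if $\cV$ is semiadditive. A \emph{marking} of $\cM$ is a family of atomic objects, indexed by a set, which generates $\cM$ under colimits and tensors.

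We use the following theorem of Reutter--Zetto (\cite{RZ} Theorems A and B). Sending $\cC$ to its enriched presheaves $\Mod(\cC)$, marked by the representables, is an equivalence from $\cV$-categories to marked modules, naturally in $\cV$. A morphism of marked modules is a functor of modules together with a compatible map of index sets.

\begin{definition}
A functor $\cC\to\cD$ is a \emph{Morita equivalence} if $\Mod(\cC)\to\Mod(\cD)$ is an equivalence. A \emph{Morita invariant} is a formal invariant which inverts the Morita equivalences over every $\cK$-algebra. These span a full subcategory $\Mor(\cK)\subseteq\Fun(\Gr,\cK)$.
\end{definition}

\begin{lemma}\label{LemMod}
A Morita invariant $\cO$ defines a functor $\cM\mapsto\cO[\cM]$ on homotopy categories, from $\cV$-modules which admit a marking and functors which preserve atomic objects, to $\cV$. We have $\cO[\Mod(\cC)]=\cO[\cC]$.
\end{lemma}

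\begin{proof}
Two markings $S,T$ of $\cM$ both include into $S\amalg T$ by Morita equivalences. This identifies their values, and triple unions show that the identifications compose. Any functor $\cM\to\cM'$ preserving atomic objects is covered by a map of markings: add the images of a marking of $\cM$ to a marking of $\cM'$. Two such choices map to their union, so they induce the same morphism.
\end{proof}

\section{Invariants built from THH}\label{SL}
\noindent In this section, we extend Berman's push-pull construction from one circle to any number of circles.

Let $\TT_q$ be the cycle with vertices $0,\ldots,q$. These graphs span a copy of Connes' category $\Lambda$ in $\Gr$. Let $\cZ$ be the category of finite disjoint unions of cycles, with those morphisms of $\Gr$ which are bijective on components. Then $\cZ=\coprod_n(\Lambda^n)_{h\Sigma_n}$.

Recall that $|\Lambda|\simeq BS^1$, and that limits over the fiber of $\Lambda\to BS^1$ can be computed over $\Delta$ (\cite{Be} Section 3, \cite{NS} Appendix B). Hence $|\cZ|\simeq\BB$, and we have functors
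$$\BB\xleftarrow{\ r\ }\cZ\xrightarrow{\ k\ }\Gr.$$
Define $L=k_*r^*:\Fun(\BB,\cK)\to\Fun(\Gr,\cK)$. Since $\Delta^{\mathrm{op}}$ is sifted, its right adjoint $R$ is given by
$$(R\cO)_n=\Tot\,\cO(\TT_\bullet^{\amalg n}).$$

\begin{proposition}\label{PropL}
We have $LX[\cC]\simeq\coprod_n(X_n\otimes\THH(\cC)^{\otimes n})_{hG_n}$, and $LX$ is a Morita invariant.
\end{proposition}

\begin{proof}
The value of $\Gr(\Theta,-)$ on $\cC$ is $N(\Theta)=\coprod_f\cC(f\Theta)$, where $f$ runs over labelings of the vertices of $\Theta$ by objects. So $LX[\cC]$ is the coend over $\cZ$ of $r^*X$ and $N$, which is the coend over $\BB$ of $X$ and $r_*N$. Now $N(\TT_\bullet)$ is the cyclic bar construction, and $N$ takes disjoint unions to tensor products. Hence $(r_*N)_n=\THH(\cC)^{\otimes n}$.

It remains to see that THH inverts a Morita equivalence $f:\cC\to\cD$. We recall the argument of Dennis and Waldhausen, as in \cite{BM}. The functor $f$ is fully faithful, and the counit for $\Mod(\cC)\simeq\Mod(\cD)$ gives
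$$\Big|\,[p]\mapsto\coprod_{s_i\in\cC}\cD(x,fs_0,\ldots,fs_p,y)\Big|\simeq\cD(x,y).$$
Let $N_f$ be the realization of the bisimplicial object
$$([p],[q])\mapsto\coprod_{s_i\in\cC,\ t_j\in\cD}\cD(fs_0,\ldots,fs_p,t_0,\ldots,t_q,fs_0).$$
Composing out the $t_j$ gives $N_f\to\THH(\cC)$, which is an equivalence by an extra degeneracy. Composing out the $s_i$ gives $N_f\to\THH(\cD)$, which is an equivalence by the first formula. The map $N_{\mathrm{id}_\cC}\to N_f$ commutes with the maps of the first kind, so it is an equivalence. Under the maps of the second kind it becomes $\THH(f)$.
\end{proof}

\noindent In particular, if $X$ is $S^1$ placed in degree 1, then $(LX)^S$ is Berman's $\cO_{\mathrm{thh}}$.

\begin{definition}
A \emph{tour} of $\Gamma$ is a partition of its edges into closed paths, each taken up to rotation, together with a finitely supported function $j$ from vertices to $\mathbb{N}$. We say there are $j(z)$ \emph{idle circles} at $z$. A tour is \emph{busy} if it has no idle circles.
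\end{definition}

\noindent The partition amounts to a bijection between incoming and outgoing edges at each vertex. Tours form a functor $\Tour:\Gr\to\mathrm{Set}$, where a closed path that is collapsed to a vertex becomes an idle circle. A busy tour $\tau$ determines $\Theta_\tau\in\cZ$ and a morphism $\Theta_\tau\to\Gamma$ which is bijective on edges.

Write $|\tau|$ for the total number of closed paths and idle circles in $\tau$, and put $G_\tau=\prod_zG_{j(z)}$.

\begin{proposition}\label{PropValue}
For every graph, $LX(\Gamma)\simeq\coprod_{\tau\in\Tour(\Gamma)}(X_{|\tau|})_{hG_\tau}$.
\end{proposition}

\begin{proof}
Let $S$ be the vertex set. A morphism $\Theta\to\Gamma$ with $\Theta\in\cZ$ collapses some components to vertices. The others trace out a busy tour $\tau$, and factor uniquely through $\Theta_\tau$. So the comma category computing $LX(\Gamma)$ is
$$\coprod_{\tau\text{ busy}}\cZ_{/\Theta_\tau}\times\cZ(S),$$
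where $\cZ(S)$ consists of objects of $\cZ$ with components labeled in $S$. The first factor has a terminal object, and the second has classifying space $\coprod_j(S^j)_{hG_j}$. Hence
$$LX(\Gamma)\simeq\coprod_{\tau\text{ busy}}\Phi_{|\tau|}(S),\qquad\Phi_n(S)=\coprod_{j\geq0}(X_{n+j}\otimes S^j)_{hG_j}.$$
Decomposing $S^j$ into $\Sigma_j$-orbits gives the formula.
\end{proof}

\begin{proposition}\label{PropFF}
If $\cK$ is $\Top$ or is pointed, then $L$ is fully faithful.
\end{proposition}

\begin{proof}
The calculation above is natural for $\Gamma\in\cZ$, and $r$ is constant on the diagram $\TT_\bullet^{\amalg n}$. So the unit $X_n\to(RLX)_n$ is the map
$$\Phi_n(\emptyset)\to\Tot\,\Phi_n(\{1,\ldots,n\}\times[\bullet]).$$
In $\Top$, the terms with $j>0$ have empty totalization, because the two cofaces of a nonempty multiset in $\{1,\ldots,n\}\times[0]$ are different. The term with $j=0$ is constant.

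If $\cK$ is pointed, then $\Phi_n$ extends to pointed sets by using smash powers. The cosimplicial pointed set $(\{1,\ldots,n\}\times[\bullet])_+$, augmented by $\emptyset_+$, is split: the extra codegeneracy sends $0$ to the base point and $i>0$ to $i-1$. Every functor preserves split totalizations.
\end{proof}

\section{Symbols}\label{SSym}
\noindent From now on, $\cO$ is a Morita invariant. In this section, we turn operations on diagrams of modules into operations on the objects $\cO(\Gamma)$.

\begin{definition}
Let $\cM$ be a $\cV$-module which admits a marking. A \emph{representation} $\rho$ of $\Gamma$ in $\cM$ consists of an atomic object $\rho(z)$ for each vertex, and a map $Q_e\to\Hom(\rho(x),\rho(y))$ in $\cV$ for each edge $e:x\to y$. Its \emph{weight} is $Q=\bigotimes_eQ_e$.
\end{definition}

\noindent Let $\cC_\rho$ be the $\cV$-category on the objects $\rho(z)$. The \emph{symbol} of $\rho$ is the composite
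$$\sym{\rho}:\cO(\Gamma)\otimes Q\to\cO(\Gamma)\otimes\cC_\rho(\Gamma)\to\cO[\cC_\rho]\to\cO[\cM].$$
The following properties come directly from the coend and Lemma \ref{LemMod}.
\begin{itemize}
\item The symbol depends only on the isomorphism class of $\rho$, and it is natural in each $Q_e$. If $\cV$ is semiadditive, it is additive in each edge.
\item Symbols commute with base change, with functors preserving atomic objects, and with maps of Morita invariants.
\item For $\phi:\Gamma'\to\Gamma$, we have $\sym{\rho}\,\cO(\phi)=\sym{\phi^*\rho}$, where $\phi^*\rho$ is formed by composing along paths.
\end{itemize}

\noindent There is a \emph{tautological} representation of $\Gamma$ in $\Mod(\cU_S)$, with $Q_e=(x,y)$ and weight $\Gamma$. By the Yoneda lemma, maps $A\otimes\Gamma\to\cO^S$ with $A\in\cV$ correspond to maps $A\to\cO(\Gamma)$, and the tautological symbol corresponds to the identity. Therefore a map into $\cO(\Gamma)$ is determined by its composites with symbols.

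We need two constructions. First, if $\pi$ is a representation of $\Gamma$ in $\cV$ itself, of weight $B$, we can form $\pi\otimes\rho$, with objects $\pi(z)\otimes\rho(z)$. Second, call $\psi:\tilde\Gamma\to\Gamma$ an \emph{unfolding} if it sends edges to edges and has finite fibers on vertices. Over a semiadditive $\cV$, a representation $\rho$ of $\tilde\Gamma$ gives a representation $\psi_\oplus\rho$ of $\Gamma$. Its objects are $\bigoplus_{\psi(\tilde z)=z}\rho(\tilde z)$, and each edge acts by a matrix with a single entry.

\begin{lemma}
There are unique maps $T_\pi:\cO(\Gamma)\otimes B\to\cO(\Gamma)$ and $\psi^!:\cO(\Gamma)\to\cO(\tilde\Gamma)$ in $\cV$ such that, for all $\rho$ over all $\cV$-algebras,
$$\sym{\pi\otimes\rho}=\sym{\rho}\,T_\pi,\qquad\sym{\psi_\oplus\rho}=\sym{\rho}\,\psi^!.$$
\end{lemma}

\begin{proof}
For tautological $\rho$, the equations define the maps. Any other $\rho$ is obtained from the tautological one in three steps: change base along $(\cC_\rho)_*$, apply $\Mod(\cC_\rho)\to\cM$, and restrict the weights to the $Q_e$. Both constructions commute with each step, and so do symbols.
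\end{proof}

\noindent By uniqueness, these maps commute with base change and with maps of Morita invariants. The trivial representation gives $T_\one=1$. Composing with symbols also proves
\begin{equation}\label{EqT}
T_{\pi\otimes\pi'}=T_{\pi'}T_\pi,\qquad T_\pi\,\cO(\phi)=\cO(\phi)\,T_{\phi^*\pi},\qquad\psi^!\,T_\pi=T_{\psi^*\pi}\,\psi^!.
\end{equation}
For the last identity, use $\pi\otimes\psi_\oplus\rho\simeq\psi_\oplus(\psi^*\pi\otimes\rho)$.

\section{Decomposition by tours}\label{STour}
\noindent In this section, we decompose $\cO(\Gamma)$ according to tours, and reduce the busy summands to unions of cycles.

Let $\Bord_S$ be the $\infty$-category of oriented 1-dimensional bordisms with components colored by $S$. It is the coproduct of $S$ copies of the uncolored one. By the cobordism hypothesis in dimension one \cite{Ha}, a symmetric monoidal functor out of $\Bord_S$ is the same as an $S$-indexed family of dualizable objects. Write $P_z$ for the generators.

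For a graph $\Gamma$ on $S$, put
$$\partial\Gamma=\bigotimes_{e:x\to y}P_x^\vee\otimes P_y,\qquad\cT(\Gamma)=\Map_{\Bord_S}(\partial\Gamma,\one).$$
Such a bordism consists of intervals matching the incoming and outgoing edges at each vertex, together with some colored circles. So $\pi_0\cT(\Gamma)=\Tour(\Gamma)$, and the busy components are contractible.

A representation $\pi$ in $\cV$ of weight $B$ determines a functor $\Bord_S\to\cV$ and a map $B\to\partial\Gamma$ in $\cV$. Evaluating bordisms gives
$$\tr(\pi):\cT(\Gamma)\otimes B\to\one.$$
On a busy tour, this is the product of the traces of $\pi$ around its closed paths.

The objects $P_z$ form a \emph{generic} representation in $\cP_\cK(\Bord_S)$, of weight $\partial\Gamma$. By the Yoneda lemma, its operator $T$ is a map
$$\delta:\cO(\Gamma)\to\cO(\Gamma)\otimes\cT(\Gamma)$$
in $\cK$. Base change from the generic case gives, for every $\pi$,
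\begin{equation}\label{EqGen}
T_\pi=(1\otimes\tr(\pi))\,\delta.
\end{equation}
The equation $T_\one=1$ says that $\delta$ is counital. Apply the first identity of (\ref{EqT}) to the two generic representations in $\cP_\cK(\Bord_S\times\Bord_S)$. Their tensor product is classified by the diagonal functor, so $\delta$ is coassociative for the diagonal of $\cT(\Gamma)$. The other two identities say that $\delta$ commutes with $\cO(\phi)$ and with $\psi^!$, through maps of the spaces $\cT$ which induce $\Tour(\phi)$ and $\Tour(\psi)$.

\medskip
\noindent For the rest of the proof, $\cK$ is $\Top$ or additive. We choose a semiadditive $\cK$-algebra $\cK'$ with $\cK\to\cK'$ conservative. In the additive case, $\cK'=\cK$. For $\Top$, take $\cK'=\Rex$, the $\infty$-category of small $\infty$-categories with finite colimits (\cite{HA} 4.8.1, 4.8.4). The image of a space $Y$ is its free finite cocompletion $\Pfin(Y)\subseteq\Top_{/Y}$, from which $Y$ is recovered as the objects with contractible total space.

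For $A\subseteq\Tour(\Gamma)$, compose $\delta$ with the characteristic function of $A$. This gives an endomorphism $e_A$ of $\cO(\Gamma)$ in $\cK'$.

\begin{lemma}\label{LemE}
\begin{enumerate}
\item If $\Gamma$ has no tours, then $\cO(\Gamma)$ is initial.
\item We have $e_{\Tour(\Gamma)}=1$, $e_Ae_{A'}=e_{A\cap A'}$, and $e_{A\amalg A'}=e_A+e_{A'}$. Moreover, $e_A\,\cO(\phi)=\cO(\phi)\,e_{\phi^{-1}A}$ and $\psi^!e_A=e_{\psi^{-1}A}\,\psi^!$.
\item If $\tr(\pi)$ is homotopic to a constant $c:B\to\one$ on the components in $A$, then $T_\pi e_A=e_A\otimes c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the identity factors through $\cO(\Gamma)\otimes\emptyset$. Part (2) restates the properties of $\delta$. For (3), coassociativity shows that $\delta e_A$ is $\delta$ followed by the projection onto the components in $A$. Now use (\ref{EqGen}).
\end{proof}

\noindent Each $e_A$ is the projection onto a summand $\cO(\Gamma)_A$, which is defined in $\cK$. In $\Top$, this is the preimage of $A$ under the map $\cO(\Gamma)\to\Tour(\Gamma)$ given by $\delta$. In the additive case it is the telescope of $e_A$, which splits the idempotent by the Milnor sequence.

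We write $e_z$ for the projection onto tours with no idle circle at $z$, and $\cO(\Gamma)_\circ$ for the summand of all busy tours.

\begin{lemma}\label{LemPad}
Let $\rho$ be a representation over a $\cK'$-algebra. Form $\rho'$ by replacing $\rho(z)$ with $\rho(z)\oplus m$, where $m$ is atomic, and extending the edges by zero. Then $\sym{\rho'}e_z=\sym{\rho}e_z$.
\end{lemma}

\begin{proof}
Add an isolated vertex $v$ to $\Gamma$, and let $\psi$ be the unfolding which sends $v$ to $z$. Let $\rho_m$ extend $\rho$ by $v\mapsto m$, so that $\rho'=\psi_\oplus\rho_m$.

Let $\pi$ be zero at $v$ and trivial elsewhere. It is defined in pointed spaces, where the endomorphisms of the unit form the set $\{0,1\}$. So $\tr(\pi)$ is the characteristic function of the tours with no idle circle at $v$, and $T_\pi=e_v$. Hence
$$\sym{\rho'}e_z=\sym{\rho_m}\,\psi^!e_z=\sym{\rho_m}\,e_ve_z\psi^!=\sym{\rho_0}\,e_z\psi^!.$$
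This is independent of $m$, so we may take $m=0$.
\end{proof}

\begin{proposition}\label{PropUnfold}
For a busy tour $\tau$, the morphism $\psi:\Theta_\tau\to\Gamma$ induces an equivalence $\cO(\Theta_\tau)_\circ\simeq\cO(\Gamma)_\tau$.
\end{proposition}

\begin{proof}
Work in $\cK'$. The preimage of $\tau$ is the unique busy tour of $\Theta_\tau$, so $\cO(\psi)$ and $\psi^!$ restrict to maps between these summands.

We have $\psi_\oplus\psi^*\rho\simeq(\psi_\oplus\one)\otimes\rho$, and so $\cO(\psi)\psi^!=T_{\psi_\oplus\one}$. The edges of $\psi_\oplus\one$ are matrix units, whose product around each closed path of $\tau$ has trace 1. By Lemma \ref{LemE}(3), $\cO(\psi)\psi^!$ is the identity on $\cO(\Gamma)_\tau$.

In the other direction, $\sym{\rho}\,\psi^!\cO(\psi)=\sym{\psi^*\psi_\oplus\rho}$. This representation is obtained from $\rho$ by adding, at each vertex, a summand on which the edges are zero. By Lemma \ref{LemPad}, $\psi^!\cO(\psi)$ is the identity on $\cO(\Theta_\tau)_\circ$.
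\end{proof}

\section{The trace identity}\label{STrace}
\noindent Now we deduce the trace identity from Morita invariance. In terms of graphs, it says that subdividing an edge changes nothing, apart from creating a new place for idle circles.

\begin{theorem}\label{ThmTrace}
Let $d:\Gamma\to\Gamma'$ subdivide an edge $x\to y$ into $x\xrightarrow{a}z\xrightarrow{b}y$. Then $\cO(d)$ is an equivalence from $\cO(\Gamma)$ onto the summand of $\cO(\Gamma')$ cut out by $e_z$.
\end{theorem}

\noindent Since $\Tour(d)$ is injective, it follows that $\cO(\Gamma)_A\simeq\cO(\Gamma')_{dA}$ for every $A$.

We begin with a reduction, working over $\cK'$. Let $s:\Gamma'\to\Gamma$ contract $a$. Then $sd=1$ and $e_z\cO(d)=\cO(d)$, so we must show that $\cO(ds)e_z=e_z$.

The graph $\Gamma'$ has an obvious representation in $\Mod(\Fr(\Gamma'))$, with all $Q_e=\one$. By Example \ref{ExFree}, its symbol is the inclusion of a summand. Given morphisms $a':x\to w$ and $b':w\to y$ with $w$ atomic, modify this representation by putting $w,a',b'$ in place of $z,a,b$. Write $\sym{a',b'}$ for the resulting symbol, \emph{precomposed with $e_z$}. It is enough to prove
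\begin{equation}\label{EqTrace}
\sym{a,b}=\sym{1_x,ba}.
\end{equation}

\begin{proof}[Proof for additive $\cK$]
Suppose $w=w_1\oplus w_2$. The representation given by $(a_1,0)$ and $(0,b_2)$ comes from an unfolding in which $z$ is pulled apart into a sink and a source. That graph has no tours, so the symbol vanishes. By additivity in each edge and Lemma \ref{LemPad},
$$\sym{(a_1,a_2),(b_1,b_2)}=\sym{a_1,b_1}+\sym{a_2,b_2}.$$
Take $w=x\oplus z$. The automorphism $(\xi,\zeta)\mapsto(\xi,\zeta-a\xi)$ of $w$ is an isomorphism of representations, which gives the middle equality in
$$\sym{a,b}=\sym{(1,a),(0,b)}=\sym{(1,0),(ba,b)}=\sym{1_x,ba}.\qedhere$$
\end{proof}

\noindent A similar change of basis underlies the relation between additivity and traces in \cite{HNS}. It uses subtraction. Over $\Top$, we replace $x\oplus z$ by a lax colimit.

Let $\cV=\Rex$, so that hom objects are categories and zero morphisms are initial objects. Put $I=\Pfin(\Delta^1)$. For a morphism $u:x_0\to x_1$ in a $\cV$-module, define
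$$w(u)=(I\otimes x_0)\amalg_{x_0}x_1,$$
gluing along the vertex $0$ of $\Delta^1$. Then $\Hom(w(u),m)$ is the category of triples
$$(g_0:x_0\to m,\quad g_1:x_1\to m,\quad g_1u\Rightarrow g_0),$$
and its finite colimits are computed componentwise. Write $(i_0,i_1,i_1u\Rightarrow i_0)$ for the identity of $w(u)$. The triples
$$p_0=(1,0,0\Rightarrow1):w(u)\to x_0,\qquad p_1=(u,1,\mathrm{id}_u):w(u)\to x_1$$
come with a 2-morphism $up_0\Rightarrow p_1$. Note that $w(1_x)=I\otimes x$, and that $w(0)=x_0\oplus x_1$ with its inclusions and projections.

The next lemma is a form of lax additivity \cite{CDW}.

\begin{lemma}
If $x_0$ and $x_1$ are atomic, so is $w=w(u)$.
\end{lemma}

\begin{proof}[Proof of lemma]
Let $H(m)=w(u^*)\in\cV$, where $u^*:\Hom(x_1,m)\to\Hom(x_0,m)$. The functor $H$ preserves colimits and tensors. Precomposition with $p_1$, $p_0$ and $up_0\Rightarrow p_1$ gives a transformation of enriched functors $H\to\Hom(w,-)$.

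The span $i_0p_0\Leftarrow i_1up_0\Rightarrow i_1p_1$ in $\Hom(w,w)$ lifts to $H(w)$ by construction. In components, its pushout is
$$(i_0,0)\amalg_{(i_1u,0)}(i_1u,i_1)=(i_0,i_1,i_1u\Rightarrow i_0)=1_w.$$
So $1_w$ lifts to $H(w)$. By the enriched Yoneda lemma, $\Hom(w,-)$ is a retract of $H$, and therefore preserves colimits and tensors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTrace} for $\Top$]
Let $Y$ be the space $\cO[\Fr(\Gamma')]$, and take $w=w(a)$. The 2-morphisms $i_1a\Rightarrow i_0$ and $bap_0\Rightarrow bp_1$ define a representation with $w$ at $z$ and $Q_a=Q_b=I$. Its symbol, precomposed with $e_z$, is a functor $\cO(\Gamma')\times\Delta^1\times\Delta^1\to\Pfin(Y)$. Two sides of the square are natural transformations
\begin{equation}\label{EqZig}
\sym{i_1a,\,bp_1}\longrightarrow\sym{i_0,\,bp_1}\longleftarrow\sym{i_0,\,bap_0}.
\end{equation}

\emph{The outer terms are the two sides of (\ref{EqTrace}).} Enlarge $\Gamma'$ to $\Gamma''$ by adding a vertex $v$ and an edge $u:v\to z$. A graph $(\Gamma'')^m$ with $m(u)>0$ has no tours. By Example \ref{ExFree} and Lemma \ref{LemE}(1), deleting $u$ does not change $\cO[\Fr(\Gamma'')]$. The functor which sends $u$ to zero is a retraction onto the free category without $u$. Regarded as an endofunctor of $\Mod(\Fr(\Gamma''))$, it therefore induces the identity on $\cO[-]$.

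It follows that $\sym{i_1a,bp_1}$, formed with $w(u)$, agrees with the same symbol formed with $w(0)=v\oplus z$. This is $\sym{a,b}$ by Lemma \ref{LemPad}. Applying the functor $v\mapsto x$, $u\mapsto a$ identifies the left term of (\ref{EqZig}).

For the right term, add an edge $u:x\to v$ instead. The same argument identifies $\sym{i_0,bap_0}$ with $\sym{1_x,ba}$, and we apply $v\mapsto z$, $u\mapsto a$.

\emph{The arrows are invertible.} Consider the endofunctor $\Fr(ds)$, which sends $z,a,b$ to $x,1_x,ba$. It is defined over $\Top$, so it acts on $\Pfin(Y)\subseteq\Top_{/Y}$ by composing with a map $Y\to Y$. This action is conservative. So it suffices to check invertibility after applying $\Fr(ds)$.

Then $w$ becomes $I\otimes x$, and our representation becomes the tensor product of the representation $(1_x,ba)$ with a representation $\pi$ in $\cV$. Here $\pi(z)=w(1_\one)=I$, the edges $a$ and $b$ are given by $i_1\Rightarrow i_0$ and $p_0\Rightarrow p_1$, and $\pi$ is trivial elsewhere.

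The map $\tr(\pi)$ depends only on the part of a bordism colored by $z$. When there is no idle circle at $z$, that part is a single interval. By Lemma \ref{LemE}(3), the diagram (\ref{EqZig}) becomes $\sym{1_x,ba}$ tensored with the diagram of finite spaces
$$p_1i_1\longrightarrow p_1i_0\longleftarrow p_0i_0.$$
All three are points. This proves (\ref{EqTrace}).
\end{proof}

\section{Idle circles}\label{SIdle}
\noindent In this section, we show that the busy summands determine all the others. The idea is that, once new identity morphisms have been adjoined to a category, a circle which was idle can travel along the old identity.

\begin{proposition}\label{PropIdle}
A map $\alpha:\cO\to\cO'$ of Morita invariants is an equivalence if it induces an equivalence $\cO(\Gamma)_\circ\to\cO'(\Gamma)_\circ$ for every $\Gamma$.
\end{proposition}

\begin{proof}
Fix $S$. Let $\iota$ be the inclusion into $\Byp_S$ of the subcategory whose morphisms involve no path of length zero. We will construct a summand $\cO_\circ$ of $\iota^*\cO^S$, with values $\cO(\Gamma)_\circ$, and exhibit $\cO^S$ as a retract of $\iota_*\cO_\circ$, compatibly with $\alpha$. This suffices, since a retract of an equivalence is an equivalence.

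In every enriched category below, the hom objects are finite coproducts of representable presheaves on an ordinary category. So the categories and functors can be defined by ordinary enriched category theory.

\emph{Adjoining units.} We have $\iota^*\Gamma=\coprod_J(\Gamma\setminus J)$, where $J$ runs over sets of loops of $\Gamma$. It follows that the colimit-preserving functor $\iota^*$ is symmetric monoidal. So $\cU'=\iota^*\cU_S$ is an enriched category, with $\cO[\cU']=\iota^*\cO^S$. Its hom objects are $(x,y)$ for $x\neq y$, and $(x,x)\amalg\one$.

The base change $\iota_*\cU'$ is $\cU_S$ with new units adjoined. The old unit of $x$ is an idempotent there. Split it by adding an object $x^\flat$, and call the result $\cU^\flat$. A hom object of $\cU^\flat$ is $(x,y)$ whenever its source or target is a new object. Adding retracts is a Morita equivalence, so $\cO[\cU^\flat]\simeq\iota_*\iota^*\cO^S$.

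The functor $\sigma:\cU_S\to\cU^\flat$, $x\mapsto x^\flat$, has a retraction which sends both $x$ and $x^\flat$ to $x$. Hence we obtain a split map
$$\sigma:\cO^S\to\iota_*\iota^*\cO^S.$$

\emph{Counting idle circles.} Change base by taking presheaves on the ordinary symmetric monoidal category of finite-dimensional $\QQ$-vector spaces. The endomorphisms of its unit form the discrete set $\QQ$. Let $\cE$ be the enriched category on the two objects $\QQ$ and $\QQ^2$. For any $\cD$, the functor $\cD\to\cE\otimes\cD$, $x\mapsto(\QQ,x)$, is a Morita equivalence, since $(\QQ^2,x)$ is the tensor of $(\QQ,x)$ with $\QQ^2$.

Define $\theta:\cU'\to\cE\otimes\cU'$ by $x\mapsto(\QQ^2,x)$. It preserves units, and on the summand $(x,y)$ it tensors with the matrix unit $E_{11}$. By Morita invariance and the Yoneda lemma, it induces a map of $\cK$-valued presheaves
$$\theta:\iota^*\cO^S\to\coprod_{c\in\QQ}\iota^*\cO^S.$$
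At $\Gamma$, this is $T_\pi$, where $\pi$ has $\QQ^2$ at every vertex and $E_{11}$ on every edge. On a tour with $j$ idle circles, $\tr(\pi)=2^j$. So by (\ref{EqGen}), the component $c=1$ is the projection onto the busy tours.

After applying $\iota_*$, the functor $\theta$ extends to $\cU^\flat\to\cE\otimes\cU^\flat$ by $x^\flat\mapsto(\QQ,x^\flat)$, again using the matrix units $E_{11}$ of the appropriate sizes. Then $\theta\sigma=(\QQ,\sigma)$. Therefore
\begin{equation}\label{EqFix}
\iota_*(\theta)\,\sigma\ \text{ is $\sigma$ followed by the inclusion of the summand }c=1.
\end{equation}

\emph{The retraction.} In $\Top$, let $\cO_\circ$ be the preimage under $\theta$ of the summand $c=1$. By (\ref{EqFix}), $\sigma$ lands in $\iota_*\cO_\circ$.

In the additive case, let $e$ be the component of $\theta$ at $c=1$. Let $\cO_\circ$ and $\cO_+$ be the telescopes of $e$ and $1-e$. The map $\iota^*\cO^S\to\cO_\circ\oplus\cO_+$ is an equivalence, because it is one at each $\Gamma$. Its second component factors through $1-e$, and $\iota_*(1-e)\sigma=0$ by (\ref{EqFix}). So again $\sigma$ factors through $\iota_*\cO_\circ$.

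Finally, $\theta$, $\sigma$ and the retraction of $\sigma$ are induced by enriched functors and inverses of Morita equivalences. So they commute with $\alpha$, which therefore respects the decomposition and the retraction.
\end{proof}

\section{The classification}\label{SMain}
\noindent We are ready to prove the main theorem. First we calculate the right adjoint $R$ on a Morita invariant.

\begin{proposition}\label{PropR}
The map $(R\cO)_n\to\cO(\TT_0^{\amalg n})$ identifies $(R\cO)_n$ with $\cO(\TT_0^{\amalg n})_\circ$.
\end{proposition}

\begin{proof}
Write $Y^q=\cO(\TT_q^{\amalg n})$. Each coface subdivides one edge of each cycle, so it is an equivalence on busy summands by Theorem \ref{ThmTrace}.

In $\Top$, the busy summands form a constant cosimplicial space. The complement has empty totalization, since a tour of $\TT_0^{\amalg n}$ with an idle circle has two different cofaces.

Suppose $\cK$ is additive. Let $\epsilon$ be the projection of $Y^q$ onto the tours with no idle circle at any of the $n$ vertices labeled $0$. Put $Y^{-1}=Y^0_\circ$, and let $d^0:Y^{-1}\to Y^0$ be the inclusion. This is an augmentation in the homotopy category, because the two cofaces $Y^0_\circ\to Y^1_\circ$ are equivalences with a common left inverse.

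By Theorem \ref{ThmTrace}, $d^0$ identifies $Y^{q-1}$ with the image of $\epsilon$. So there are maps $h:Y^q\to Y^{q-1}$ with $hd^0=1$ and $d^0h=\epsilon$. For $i\geq1$, the coface $d^i$ fixes the vertices labeled $0$, and so commutes with $\epsilon$. Hence
$$d^0hd^i=d^i\epsilon=d^id^0h=d^0d^{i-1}h,$$
and $hd^i=d^{i-1}h$. Thus $h$ contracts the augmented cochain complex of $Y^\bullet$.

For every $K\in\cK$, the Bousfield--Kan spectral sequence of the cosimplicial infinite loop space $\Map(K,Y^\bullet)$ is therefore concentrated on its zero line, where it is $\pi_*\Map(K,Y^{-1})$. So $\Tot\,Y^\bullet\simeq Y^{-1}$.
\end{proof}

\begin{theorem}\label{Main}
If $\cK$ is $\Top$ or is additive, then $L:\Fun(\BB,\cK)\to\Mor(\cK)$ is an equivalence.
\end{theorem}

\begin{proof}
By Propositions \ref{PropL} and \ref{PropFF}, $L$ lands in $\Mor(\cK)$ and is fully faithful. For a Morita invariant $\cO$, the counit $\alpha:LR\cO\to\cO$ is thus a map of Morita invariants, and $R\alpha$ is an equivalence.

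By Proposition \ref{PropR}, $\alpha$ is an equivalence on the busy summand at each $\TT_0^{\amalg n}$. By Theorem \ref{ThmTrace}, the same holds at each $\Theta\in\cZ$. By Proposition \ref{PropUnfold}, it holds at every graph, since a graph has finitely many busy tours. By Proposition \ref{PropIdle}, $\alpha$ is an equivalence.
\end{proof}

\begin{corollary}\label{CorTop}
Evaluation on the one-point category gives an equivalence $\Mor(\Top)\simeq\Top_{/\BB}$. The Morita invariants with contractible value there are the $\THH^{\otimes n}$. Those which also take the discrete category on two objects to two points form a space $BS^1$, and are all equivalent to THH.
\end{corollary}

\begin{proof}
By Proposition \ref{PropL}, the value of $LX$ on the one-point category is $\coprod_n(X_n)_{hG_n}$. This is the total space of $X$ over $\BB$. It is contractible exactly when $X$ is a $G_n$-torsor placed in a single degree $n$. In that case $LX\simeq\THH^{\otimes n}$, whose value on a discrete category $S$ is the set $S^n$. The space of $S^1$-torsors is $BS^1$.
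\end{proof}

\begin{corollary}\label{CorAdd}
Let $\cK$ be as in the theorem. The Morita invariants which take finite disjoint unions of enriched categories to coproducts are the functors $(X\otimes\THH)_{hS^1}$. They form the $\infty$-category $\Fun(BS^1,\cK)$.
\end{corollary}

\begin{proof}
These functors have the stated property, since THH does. Conversely, suppose $LX$ has it. Evaluating on the empty category shows that $X_0$ is initial. For $n\geq2$, the category $\Fr(\TT_0^{\amalg n})$ is the disjoint union of $\Fr(\TT_0)$ and $\Fr(\TT_0^{\amalg(n-1)})$. In Example \ref{ExFree}, neither piece contributes to the summand $LX(\TT_0^{\amalg n})$, which must then be initial. It has $X_n$ as a summand by Proposition \ref{PropValue}.
\end{proof}

\begin{remark}\label{RmkSharp}
Neither hypothesis of the theorem can simply be dropped.

Over abelian groups, the quotient of $\mathrm{HH}_0(\cC)$ by the classes of the identity morphisms is a formal invariant, and it inverts fully faithful, essentially surjective functors. Its value on the ring $\mathbb{Z}\times\mathbb{Z}$ is $\mathbb{Z}$, and its value on the Morita equivalent category with two orthogonal objects is $0$. So it is not of the form $LX$.

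If $\cK$ is the poset $\{0<1\}$, then Proposition \ref{PropValue} shows that there is a map $\THH\to\THH^{\otimes2}$, since an idle circle can be added to any tour with one circle. So $L$ is not fully faithful for this $\cK$.
\end{remark}

\end{document}
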